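\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}

\title[Generalized Hilbert operators: a short proof]{A short proof of the norm estimates for generalized Hilbert operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellavita, Chalmoukis, Daskalogiannis and Stylogiannis characterized the measures $\mu$ on $(0,1)$ whose generalized Hilbert matrix $\G_\mu$ is bounded on $H^p$, $1\le p<\infty$. They estimated its norm from both sides and found its exact value for $p\geq2$. We give a short proof of the whole theorem, with explicit constants. The upper bound comes from the row and column sums of a matrix, and one application of Fatou's lemma gives necessity together with the sharp lower bound. No adjoints, duality, truncation of the measure or inequalities of Gabriel type are needed.
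\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disc and $\T$ for its boundary. For $1\le p<\infty$, an analytic function $f(z)=\sum_{k\ge0}a_kz^k$ on $\D$ belongs to the Hardy space $H^p$ when
\[
\norm{f}_{H^p}^p:=\sup_{0\le r<1}\frac1{2\pi}\int_{-\pi}^{\pi}|f(re^{i\theta})|^p\,d\theta<\infty .
\]
We need only textbook facts about these spaces \cite{Duren}. The norm of $f$ equals the $L^p$ norm of its boundary values, and $\norm{f}_{H^2}^2=\sum|a_k|^2$. Point evaluations are continuous, and $|f(0)|\le\norm{f}_{H^p}$. The Fej\'er means $\sum_{k\le N}(1-\frac{k}{N+1})a_kz^k$ of $f\in H^p$ converge to $f$ in norm \cite[Chapter I]{Katznelson}. Once, for $p=1$, we use the Fej\'er--Riesz inequality \cite[Theorem 3.13]{Duren},
\begin{equation}\label{FR}
\int_0^1|f(x)|\,dx\le\pi\norm{f}_{H^1},\qquad f\in H^1 .
\end{equation}

\subsection*{Generalized Hilbert matrices}
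Throughout, $\mu$ is a finite positive Borel measure on $(0,1)$, and $\G_\mu$ is the matrix with entries
\[
\gamma_{nk}=\int_0^1g_{nk}(t)\,d\mu(t),\qquad g_{nk}(t)=\binom{n+k}{k}t^k(1-t)^n,\qquad n,k\ge0 .
\]
Its $k$-th column is that of the Hausdorff matrix of $\mu$, moved up by $k$ places. Lebesgue measure gives the Hilbert matrix $\gamma_{nk}=1/(n+k+1)$. For a polynomial $f(z)=\sum a_kz^k$, set
\[
\G_\mu f(z)=\sum_{n\ge0}\Big(\sum_k\gamma_{nk}a_k\Big)z^n .
\]
The series converges in $\D$ because $0\le g_{nk}\le1$. Let $\norm{\G_\mu}_{H^p\to H^p}\in[0,\infty]$ be the supremum of $\norm{\G_\mu f}_{H^p}$ over polynomials of norm one. When it is finite, $\G_\mu$ is called bounded on $H^p$, and the same symbol denotes its continuous extension.

\subsection*{Earlier work}
Diamantopoulos and Siskakis \cite{DS} studied the Hilbert matrix on $H^p$ by writing it as an average of weighted composition operators. Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} showed that its norm is $\pi/\sin(\pi/p)$ for $1<p<\infty$, using the test functions $(1-z)^{-a}$ for the lower bound.

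The result for general $\mu$, Theorem \ref{main} below, is due to Bellavita, Chalmoukis, Daskalogiannis and Stylogiannis \cite{BCDS}. Their upper bound rests on a change of variables and on Gabriel's theorem \cite{Gabriel} about integrals of $|f|^p$ over circles inside the disc. For necessity they compute the adjoint of $\G_\mu$, use the duality of Hardy spaces, and test both operators. The sharp lower bound then takes a further argument, related to \cite{LMN}, in which $\mu$ is truncated. The recent paper \cite{LPZ}, on the case $d\mu=(1-t)^b\,dt$, also uses Gabriel's theorem and the adjoint.

Our proof keeps the integral formula, the test functions and the separate treatment of constants from \cite{BCDS}. The remaining steps are replaced by two short lemmas, each of which builds on an idea used for other spaces. Lemma \ref{upper} starts from the Schur test that Athanasiou \cite[Section 2]{Ath}, following Hardy \cite{Hardy}, applied to $(g_{nk}(t))$ on $\ell^p$. We observe that its $\ell^2$ case gives the required $H^p$ bounds through one pointwise inequality, obtained by F.~Riesz's device of dividing out zeros. Lemma \ref{lower} takes real parts and applies Fatou's lemma, as was done on Bergman spaces in \cite[Section 3]{Bergman}. We pass to the limit in both parameters at once, which makes the kernel estimates of that argument unnecessary.

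\section{The integral formula and the main result}

For $0<t<1$ and $f$ analytic on $\D$, let
\[
w_t(z)=\frac1{1-(1-t)z},\qquad \phi_t=t\,w_t,\qquad T_tf=w_t\cdot(f\circ\phi_t).
\]
This makes sense since $|\phi_t(z)|\le\phi_t(|z|)<1$ on $\D$. The binomial series $\sum_{n\ge0}\binom{n+k}{k}x^n=(1-x)^{-k-1}$ gives three identities:
\begin{equation}\label{sums}
T_t(z^k)=\sum_{n\ge0}g_{nk}(t)z^n,\qquad
\sum_{n\ge0}g_{nk}(t)=\frac1t,\qquad
\sum_{k\ge0}g_{nk}(t)=\frac1{1-t}.
\end{equation}
By the first of them and locally uniform convergence, $T_t$ acts on Taylor coefficients through the matrix $(g_{nk}(t))$.

\begin{proposition}\label{formula}
The formula
\begin{equation}\label{rep}
\G_\mu f(z)=\int_0^1T_tf(z)\,d\mu(t),\qquad z\in\D,
\end{equation}
holds for polynomials. If $\G_\mu$ is bounded on $H^p$, it also holds for every $f\in H^p$ with nonnegative Taylor coefficients.
\end{proposition}

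\begin{proof}
For polynomials, integrate the first identity in \eqref{sums}. If $f$ has nonnegative coefficients, its Fej\'er means $P_N$ satisfy
\[
|T_tP_N(z)|\le T_tP_N(|z|)\nearrow T_tf(|z|).
\]
By monotone convergence, $\int_0^1T_tf(|z|)\,d\mu(t)=\lim_N\G_\mu P_N(|z|)=\G_\mu f(|z|)<\infty$. So \eqref{rep} passes from $P_N$ to $f$ by dominated convergence.
\end{proof}

Define the weights
\[
\kappa_p(t)=\frac{t^{\frac1p-1}}{(1-t)^{\frac1p}}\quad(p\ge1),\qquad
\psi_p(t)=
\begin{cases}
\kappa_p(t),& p>1,\\[4pt]
\dfrac{\log(e/t)}{1-t},& p=1,
\end{cases}
\]
and note that $\kappa_p\le\psi_p$. The following is the main theorem of \cite{BCDS}, with the constants made explicit.

\begin{theorem}\label{main}
Let $1\le p<\infty$. Then, as inequalities in $[0,\infty]$,
\begin{equation}\label{twosided}
A_p\int_0^1\psi_p\,d\mu\le\norm{\G_\mu}_{H^p\to H^p}\le B_p\int_0^1\psi_p\,d\mu,
\end{equation}
where
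\[
A_p=\begin{cases}\frac1{1+\pi},&p=1,\\[2pt] 1,&p>1,\end{cases}
\qquad
B_p=\begin{cases}3,&p=1,\\ 2+\big(\frac p{p-1}\big)^{1/p},&1<p<2,\\ 1,&p\ge2.\end{cases}
\]
Thus $\G_\mu$ is bounded on $H^p$ precisely when $\psi_p\in L^1(\mu)$, and
\[
\norm{\G_\mu}_{H^p\to H^p}=\int_0^1\frac{t^{\frac1p-1}}{(1-t)^{\frac1p}}\,d\mu(t),\qquad 2\le p<\infty .
\]
\end{theorem}

\section{Proof of the main result}

We begin with the estimate for a single operator $T_t$.

\begin{lemma}\label{upper}
Let $1\le p<\infty$, $0<t<1$, and let $f$ be a polynomial. If $p\ge2$, or if $f(0)=0$, then
\[
\norm{T_tf}_{H^p}\le\kappa_p(t)\norm{f}_{H^p}.
\]
\end{lemma}

\begin{proof}
For any $F(z)=\sum c_kz^k$ in $H^2$, the Cauchy--Schwarz inequality and \eqref{sums} give
\begin{equation}\label{schur}
\norm{T_tF}_{H^2}^2=\sum_n\Big|\sum_kg_{nk}(t)c_k\Big|^2
\le\frac1{1-t}\sum_{n,k}g_{nk}(t)|c_k|^2=\frac{\norm{F}_{H^2}^2}{t(1-t)} .
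\end{equation}
We may assume $f\not\equiv0$. Let $B$ be the finite Blaschke product formed with the zeros of $f$ in $\D$, and take $F=(f/B)^{p/2}$. This function is analytic and bounded on $\D$, and $\norm{F}_{H^2}^2=\norm{f}_{H^p}^p$.

We always have $|B|\le1$, and $|B(z)|\le|z|$ if $f(0)=0$. Under either hypothesis, therefore, $|zB(z)|^p\le|z|^2$, and so
\[
|zf(z)|^p\le|zF(z)|^2,\qquad z\in\D .
\]
Replacing $z$ by $\phi_t(z)=t\,w_t(z)$ turns this into $|t\,T_tf|^p\le|t\,T_tF|^2$ on $\D$. Hence, by \eqref{schur},
\[
\norm{T_tf}_{H^p}^p\le t^{2-p}\norm{T_tF}_{H^2}^2\le\frac{t^{1-p}}{1-t}\norm{f}_{H^p}^p .\qedhere
\]
\end{proof}

The same weight gives a lower bound, and its integral need not be assumed finite.

\begin{lemma}\label{lower}
For $1\le p<\infty$ we have $\norm{\G_\mu}_{H^p\to H^p}\ge\int_0^1\kappa_p\,d\mu$.
\end{lemma}

\begin{proof}
We may assume that $\mu\ne0$ and that $\G_\mu$ is bounded. For $0<a<1/p$, the function $f_a(z)=(1-z)^{-a}$ lies in $H^p$ and has positive Taylor coefficients. Moreover $\norm{f_a}_{H^p}\to\infty$ as $a\to1/p$, since $|1-\zeta|^{-1}$ is not integrable on $\T$. Proposition \ref{formula} and the identity $1-\phi_t(z)=(1-t)(1-z)w_t(z)$ give, with principal powers,
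\[
\frac{\G_\mu f_a(z)}{f_a(z)}=\int_0^1\frac{w_t(z)^{1-a}}{(1-t)^a}\,d\mu(t),\qquad z\in\D .
\]
The integrand has positive real part, because $\re w_t>0$ and $0<1-a<1$. It tends to $\kappa_p(t)$ as $(a,z)\to(1/p,1)$. By Fatou's lemma,
\[
\liminf_{(a,z)\to(1/p,\,1)}\re\frac{\G_\mu f_a(z)}{f_a(z)}\ge\int_0^1\kappa_p\,d\mu .
\]
So, given $0<L<\int_0^1\kappa_p\,d\mu$, there is $\delta\in(0,1)$ such that $L|f_a(z)|\le|\G_\mu f_a(z)|$ whenever $1/p-a<\delta$ and $|1-z|<\delta$. Where $|1-z|\ge\delta$, we have $|f_a(z)|\le1/\delta$. For these $a$, then, $L|f_a|\le|\G_\mu f_a|+L/\delta$ on all of $\D$, and
\begin{equation}\label{test}
L\norm{f_a}_{H^p}\le\norm{\G_\mu f_a}_{H^p}+L/\delta .
\end{equation}
Dividing by $\norm{f_a}_{H^p}$ and letting $a\to1/p$, we get $L\le\norm{\G_\mu}_{H^p\to H^p}$.
\end{proof}

It remains to account for the constant function, whose image under $T_t$ is $w_t$.

\begin{proof}[Proof of Theorem \ref{main}]
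\emph{The lower bound.} For $p>1$ this is Lemma \ref{lower}. For $p=1$, note that $\int_0^1w_t(x)\,dx=\log(1/t)/(1-t)=\psi_1(t)-\kappa_1(t)$. By Tonelli's theorem, Lemma \ref{lower} and \eqref{FR},
\[
\int_0^1\psi_1\,d\mu=\int_0^1\kappa_1\,d\mu+\int_0^1(\G_\mu1)(x)\,dx\le(1+\pi)\norm{\G_\mu}_{H^1\to H^1}.
\]

\emph{The upper bound.} By \eqref{rep} and Minkowski's integral inequality, it suffices to show that
\begin{equation}\label{goal}
\norm{T_tf}_{H^p}\le B_p\,\psi_p(t)\norm{f}_{H^p}
\end{equation}
for polynomials $f$. For $p\ge2$ this is Lemma \ref{upper}. For $1\le p<2$, we apply that lemma to $f-f(0)$ and use $|f(0)|\le\norm{f}_{H^p}$ to obtain
\begin{equation}\label{split}
\norm{T_tf}_{H^p}\le\big(2\kappa_p(t)+\norm{w_t}_{H^p}\big)\norm{f}_{H^p}.
\end{equation}
For $|\theta|\le\pi$, the number $d=|1-(1-t)e^{i\theta}|$ satisfies $d\ge t$, and therefore also $2d\ge d+t\ge|1-e^{i\theta}|\ge2|\theta|/\pi$. Consequently
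\[
\norm{w_t}_{H^p}^p\le\int_0^1\frac{dx}{\max(t,x)^p}\le
\begin{cases}
\log(e/t)\le\psi_1(t),&p=1,\\[4pt]
\frac p{p-1}\,t^{1-p}\le\frac p{p-1}\,\psi_p(t)^p,&p>1 .
\end{cases}
\]
Inserting this in \eqref{split} proves \eqref{goal}, and with it \eqref{twosided}. The exact norm for $p\ge2$ follows because $A_p=B_p=1$ in that range.
\end{proof}

\section{Concluding remarks}

The constant $A_p=1$ is best possible for every $p>1$. Indeed, $\int_0^1\kappa_p(t)\,dt=\pi/\sin(\pi/p)$ is the norm of the Hilbert matrix \cite{DJV}.

Like \cite{BCDS}, we do not determine the exact norm for general $\mu$ when $1\le p<2$. The proof does determine it on the functions vanishing at the origin: if $\G_\mu$ is bounded on $H^p$, $1\le p<\infty$, then
\[
\sup\big\{\norm{\G_\mu f}_{H^p}:\ \norm{f}_{H^p}=1,\ f(0)=0\big\}=\int_0^1\kappa_p\,d\mu .
\]
The inequality $\le$ follows from Lemma \ref{upper}, Minkowski's inequality and approximation by Fej\'er means. For the reverse inequality, replace $f_a$ by $f_a-1$ in \eqref{test}, which changes each side by an amount bounded independently of $a$. The case $p=1$, $d\mu=(1-t)^b\,dt$ with $b>0$ appears in \cite{LPZ}.

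\end{document}
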